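\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\wo}{\leq_S}
\newcommand{\E}{\leq_E}
\newcommand{\sE}{<_E}
\newcommand{\RK}{\equiv_{\mathrm{RK}}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\spc}{\operatorname{sp}}

\begin{document}
\title{The Seed Order and Limits of Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper gives a short proof of the main theorem of Goldberg's \emph{The Seed Order} \cite{Seed}. The Ultrapower Axiom asserts that any two wellfounded ultrapowers of $V$ can be compared: they have a common internal ultrapower, and the resulting square of embeddings commutes. Given two ultrafilters on finite sets of ordinals, one can then carry their seeds $[\mathrm{id}]$ into the common model and ask which is smaller. The relation so obtained is the seed order.

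\begin{thm}[Ultrapower Axiom]\label{main}
The seed order is a setlike wellorder of the uniform countably complete ultrafilters. The order of two ultrafilters is witnessed by every comparison of them.
\end{thm}

Goldberg also proves a converse. It concerns the $E$-order, now usually called the Ketonen order, in whose definition only one side of the comparison has to be internal.

\begin{thm}\label{equivalence}
The $E$-order is a setlike wellfounded partial order. Moreover the following are equivalent, and they imply that the $E$-order is the seed order:
\begin{enumerate}[(1)]
\item The Ultrapower Axiom holds.
\item The seed order is a wellorder.
\item The $E$-order is linear.
\end{enumerate}
\end{thm}

We prove both theorems from two elementary lemmas about limits of ultrafilters. The first, Lemma~\ref{descent}, says that on a suitable countable family of sets, a smaller ultrafilter agrees with the principal ultrafilter at a smaller point. A descending sequence of ultrafilters therefore gives a descending sequence of points. The second, Lemma~\ref{coupling}, concerns the ultrafilters on a product with two prescribed projections. When the $E$-order is linear, it shows that the least of them is an iterated ultrafilter in both directions, and such an ultrafilter is the same thing as a comparison.

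The same method gives a quick proof of the factorization theorem, which is Theorem~1.4 of \cite{Seed}.

\begin{thm}[Ultrapower Axiom]\label{factorization}
Each countably complete ultrafilter is equivalent to a finite iteration of irreducible ultrafilters.
\end{thm}

All three theorems are Goldberg's, so let us say how the proofs differ from the earlier ones. In \cite{Seed}, wellfoundedness comes from an $\omega\times\omega$ array of comparisons and the wellfoundedness of iterated ultrapowers. The later proof in \cite{Seed2} (see also \cite{Ketonen,Book}) uses a strong form of transitivity to copy a descending sequence into an ultrapower, where it contradicts the choice of a least counterexample. Recently Fernandes and Duzi \cite{FD} proved the more general theorem that the strict Lipschitz order on countably complete filters is wellfounded. They compose reductions, solve an infinite system of set equations by transfinite recursion, and arrive at Yablo's paradox. Lemma~\ref{descent} needs no copying, transitivity, transfinite recursion or diagonalization. The device it uses, the least point common to countably many large sets, is borrowed from Kunen's proof that under determinacy the measures on ordinals below $\Theta$ are ordinal definable.

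For the implication from (3) to (1), we keep Goldberg's plan of minimizing on each side and showing that the two results agree. In \cite{Seed} this is carried out with stable canonical semi-comparisons, and in \cite{Seed2} with translation functions and natural sums. Both arguments rest on a separate theorem, that a definable elementary embedding is pointwise minimal on the ordinals. That theorem is not needed here, and the step that replaces it is just the irreflexivity given by Lemma~\ref{descent}. We assume only \L o\'s's theorem and the standard facts on derived ultrafilters and two-step ultrapowers.

The paper is organized as follows. Section~\ref{UASection} fixes notation. Section~\ref{SeedSection} proves Theorem~\ref{main} and deduces the linearity of the Mitchell order. Section~\ref{ESection} proves Theorem~\ref{equivalence}, and Section~\ref{IrreducibleSection} proves Theorem~\ref{factorization}.

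\section{The Ultrapower Axiom}\label{UASection}
We work in ZFC. A \emph{measure} is a countably complete ultrafilter, possibly principal. We write $j_U:V\to M_U$ for the ultrapower by a measure $U$, and $a_U=[\mathrm{id}]_U$ for its \emph{seed}. For measures named $U_0$ and $U_1$ we abbreviate these to $j_i$, $M_i$ and $a_i$.

\begin{defn}
A \emph{comparison} of $\langle U_0,U_1\rangle$ is a pair of embeddings $k_0:M_0\to N$ and $k_1:M_1\to N$ such that $k_0\circ j_0=k_1\circ j_1$ and each $k_i$ is the ultrapower of $M_i$ by some $W_i\in M_i$ that is a measure in $M_i$. A \emph{$1$-internal comparison} is defined in the same way, except that the $M_0$-ultrafilter $W_0$ need not belong to $M_0$.

The \emph{Ultrapower Axiom} states that any two measures have a comparison.
\end{defn}

\begin{defn}
If $W$ is a measure on $X$ and $\langle D_x:x\in X\rangle$ are measures on $Y$, their \emph{limit} is the measure
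\[\lim_{x\to W}D_x=\{A\subseteq Y: A\in D_x\text{ for $W$-almost all }x\}.\]
\end{defn}

The limit depends only on the $D_x$ for almost all $x$. It is immediate from the definition that limits commute with pushforwards by functions on $Y$, and that
\begin{equation}\label{assoc}
W=\lim_{t\to Z}W_t\quad\Longrightarrow\quad
\lim_{x\to W}D_x=\lim_{t\to Z}\ \lim_{x\to W_t}D_x .
\end{equation}

Suppose $U$ is a measure on $X$, $\langle W_x:x\in X\rangle$ are measures on $Y$, and $W=[x\mapsto W_x]_U$. The \emph{sum} $(U,W)$ is the measure on $X\times Y$ obtained as the $U$-limit of the copies of $W_x$ on $\{x\}\times Y$. Its ultrapower is the two-step iteration:
\begin{equation}\label{fubini}
M_{(U,W)}=\Ult(M_U,W),\qquad j_{(U,W)}=j_W^{M_U}\circ j_U.
\end{equation}
We write $U\RK Z$ if $Z$ is the pushforward of $U$ by a function that is injective on a set in $U$. In this case $j_U=j_Z$. Every measure is equivalent in this sense to a measure on an ordinal.

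\section{The Seed Order}\label{SeedSection}
We use the conventions of \cite{Seed}. The class $[\Ord]^{<\omega}$ is wellordered by putting $a<b$ when $a\neq b$ and $\max(a\mathbin{\triangle}b)\in b$. Each $[\delta]^{<\omega}$ is an initial segment. A \emph{uniform ultrafilter} is a measure $U$ on some $[\kappa]^n$ such that $[\alpha]^n\notin U$ for all $\alpha<\kappa$, and $\spc(U)$ denotes $\kappa$.

A measure on $[\delta]^{<\omega}$ concentrates on $[\kappa]^n$ for a unique $n$ and a least $\kappa$. So we may identify the measures on $[\delta]^{<\omega}$ with the uniform ultrafilters $U$ such that $\spc(U)\leq\delta$. This changes neither ultrapowers nor seeds.

\begin{defn}[Seed Order]
For uniform ultrafilters, $U_0\wo U_1$ if some comparison $\langle k_0,k_1\rangle$ of $\langle U_0,U_1\rangle$ satisfies $k_0(a_0)\leq k_1(a_1)$.
\end{defn}

We study the seed order through Goldberg's combinatorial form of the Ketonen order, which makes sense on any wellordered set.

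\begin{defn}
Let $S$ be a wellordered set, and write $S_{<x}=\{y\in S:y<x\}$. A measure $D$ on $S$ \emph{lies below} $x$ if $S_{<x}\in D$. For measures $U$ and $W$ on $S$, put $U\prec W$ if $U=\lim_{x\to W}D_x$ for some measures $D_x$ on $S$ such that $D_x$ lies below $x$ for $W$-almost all $x$.
\end{defn}

If a set $I\subseteq S$ belongs to both $U$ and $W$, then it belongs to almost every $D_x$, so it does not matter whether $U\prec W$ is computed on $S$ or on $I$. Also, if $U\prec W$, then every initial segment of $S$ that belongs to $W$ belongs to $U$. Thus $\prec$ is a well-defined relation on uniform ultrafilters, and it is setlike because $U\prec W$ implies $\spc(U)\leq\spc(W)$. Every wellordered set is isomorphic to an initial segment of $[\Ord]^{<\omega}$. So if $\prec$ is linear on uniform ultrafilters, it is linear on the measures on every wellordered set.

\begin{lma}\label{descent}
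There is no sequence $U_0\succ U_1\succ U_2\succ\cdots$ of measures on a wellordered set $S$. Hence $\prec$ is wellfounded and has no cycles; in particular it is irreflexive.
\end{lma}
\begin{proof}
Suppose $\langle D^n_x:x\in S\rangle$ witnesses $U_{n+1}\prec U_n$ for each $n$. For $A\subseteq S$, let
\[T_n(A)=\{x\in S: A\cap S_{<x}\in D^n_x\},\]
so that $A\in U_{n+1}$ implies $T_n(A)\in U_n$. Let $\mathcal A$ be the closure of $\{S\}$ under the maps $T_n$. It is countable, so we can define
\[x_n=\min\bigcap(\mathcal A\cap U_n).\]
If $A\in\mathcal A\cap U_{n+1}$, then $T_n(A)\in\mathcal A\cap U_n$, so $x_n\in T_n(A)$. That is, $A\cap S_{<x_n}\in D^n_{x_n}$. Since $D^n_{x_n}$ is countably complete, these countably many sets $A$ have a common point below $x_n$. Thus $x_{n+1}<x_n$ for all $n$, which is impossible.
\end{proof}

The link with comparisons is the usual derived ultrafilter calculation, as in \cite[Section 7]{Seed}.

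\begin{lma}\label{derive}
Let $\langle k_0,k_1\rangle$ be a $1$-internal comparison of uniform ultrafilters $\langle U_0,U_1\rangle$. If $k_0(a_0)=k_1(a_1)$, then $U_0=U_1$. If $k_0(a_0)<k_1(a_1)$, then $U_0\prec U_1$.
\end{lma}
\begin{proof}
View both ultrafilters as measures on $S=[\delta]^{<\omega}$, and let $b=k_0(a_0)$. Since $k_0\circ j_0=k_1\circ j_1$, for $A\subseteq S$ we have
\[A\in U_0\iff b\in k_1(j_1(A)).\]
If $b=k_1(a_1)$, the right side says that $A\in U_1$. Suppose $b<k_1(a_1)$, and let
\[D=\{B\in P(j_1(S))\cap M_1: b\in k_1(B)\}.\]
As $k_1$ is internal, $D\in M_1$, and there it is a measure lying below $a_1$. Moreover $A\in U_0$ if and only if $j_1(A)\in D$. By \L o\'s's theorem, a sequence $\langle D_x:x\in S\rangle$ representing $D$ witnesses $U_0\prec U_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any comparison $\langle k_0,k_1\rangle$ of uniform ultrafilters $\langle U_0,U_1\rangle$; there is one by the Ultrapower Axiom. Lemma~\ref{derive}, applied to this comparison and to its reverse, gives
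\begin{align*}
k_0(a_0)<k_1(a_1)&\implies U_0\prec U_1,\\
k_0(a_0)=k_1(a_1)&\implies U_0=U_1,\\
k_0(a_0)>k_1(a_1)&\implies U_0\succ U_1.
\end{align*}
The left sides are exhaustive, and the right sides are mutually exclusive by Lemma~\ref{descent}. So all three implications are equivalences. It follows that the choice of comparison is irrelevant, that $\wo$ is the reflexive closure of $\prec$, and that any two distinct uniform ultrafilters are $\prec$-comparable. A relation with this last property and no cycles is transitive. Since $\prec$ is also setlike and wellfounded, it is a wellorder.
\end{proof}

\subsection{Application: the Mitchell Order}
We recall Goldberg's deduction of the linearity of the Mitchell order, in the present notation. A nonprincipal uniform ultrafilter $U$ with $\spc(U)=\kappa$ is \emph{Dodd solid} if $M_U$ contains the function
\[e_U(A)=j_U(A)\cap\{b:b<a_U\}\qquad(A\subseteq[\kappa]^{<\omega}).\]
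A normal ultrafilter, viewed as a measure on singletons, is Dodd solid because $e_U$ is the identity.

\begin{cor}[Ultrapower Axiom]
Of any two distinct Dodd solid ultrafilters, one belongs to the ultrapower by the other. The Mitchell order wellorders the normal ultrafilters on each cardinal $\kappa$.
\end{cor}
\begin{proof}
Suppose $U_0\prec U_1$ and $U_1$ is Dodd solid. Let $D\in M_1$ be represented by a witness to $U_0\prec U_1$. Since $D$ lies below $a_1$, we have $A\in U_0$ if and only if $e_{U_1}(A)\in D$, and so $U_0\in M_1$. Conversely, if $U_0$ and $U_1$ are normal on $\kappa$ and $U_0\in M_1$, then a sequence representing $U_0$ in $M_1$ witnesses $U_0\prec U_1$. Both claims now follow from the fact that $\prec$ is a wellorder.
\end{proof}

\section{The $E$-order}\label{ESection}
In this section the Ultrapower Axiom is not assumed.

\begin{defn}
For uniform ultrafilters, $U_0\E U_1$ if some $1$-internal comparison $\langle k_0,k_1\rangle$ of $\langle U_0,U_1\rangle$ satisfies $k_0(a_0)\leq k_1(a_1)$. If the inequality can be made strict, we write $U_0\sE U_1$.
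\end{defn}

The next proposition is routine. The identification of $\sE$ with $\prec$ is from \cite{Seed,Seed2}.

\begin{prp}\label{Eorder}
The relation $\sE$ is equal to $\prec$, and $\E$ is its reflexive closure. The $E$-order is a setlike wellfounded partial order.
\end{prp}
\begin{proof}
By Lemma~\ref{derive} and the trivial comparison of an ultrafilter with itself, the first sentence reduces to showing that $U_0\prec U_1$ implies $U_0\sE U_1$. Let $D\in M_1$ be represented by a witness, let $k_1:M_1\to N$ be the ultrapower by $D$, and let $b$ be the seed of $D$. Then $b<k_1(a_1)$, and $U_0$ is derived from $k_1\circ j_1$ using $b$. The factor map $k_0:M_0\to N$ therefore satisfies $k_0\circ j_0=k_1\circ j_1$ and $k_0(a_0)=b$. Each element of $N$ has the form $k_1(j_1(f))(k_1(a_1),b)$, and hence the form $k_0(g)(k_1(a_1))$ with $g\in M_0$. So $k_0$ is the ultrapower by the $M_0$-ultrafilter derived from it using $k_1(a_1)$, and $\langle k_0,k_1\rangle$ witnesses $U_0\sE U_1$.

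It remains to check transitivity. If $\langle D_x\rangle$ witnesses $U\prec W$ and $\langle W_t\rangle$ witnesses $W\prec Z$, then $\lim_{x\to W_t}D_x$ lies below $t$ for $Z$-almost all $t$. By \eqref{assoc}, these measures witness $U\prec Z$.
\end{proof}

We turn to the construction of comparisons. Fix measures $U_0$ and $U_1$ on an ordinal $\delta$. Order $\delta\times\delta$ lexicographically, and write its elements as $x=(x_0,x_1)$.

\begin{defn}
A \emph{coupling} is a measure on $\delta\times\delta$ whose two projections are $U_0$ and $U_1$. For $i\in\{0,1\}$, an \emph{$i$-sum} is a coupling of the form $\lim_{\alpha\to U_i}Z_\alpha$, where each $Z_\alpha$ concentrates on the line $\{x:x_i=\alpha\}$.
\end{defn}

There is always an $i$-sum: let $Z_\alpha$ be the copy of $U_{1-i}$ on that line.

\begin{lma}\label{coupling}
If $Z$ is $\prec$-minimal among the $i$-sums, then $Z$ is $\prec$-minimal among all couplings.
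\end{lma}
\begin{proof}
We use only two properties of the lexicographic order:
\begin{enumerate}[(a)]
\item If $y<x$, then $y_0<x_0$ or $y_1<x_1$.
\item Decreasing one coordinate of a point, and keeping the other, decreases the point.
\end{enumerate}
Both are symmetric in the coordinates, so we may assume $i=0$. Write $Z=\lim_{\alpha\to U_0}Z_\alpha$ as in the definition.

Suppose $\langle D_x\rangle$ witnesses $Z'\prec Z$ for some coupling $Z'$. Let $D^0_x$ and $D^1_x$ be the projections of $D_x$. Projecting the equation $Z'=\lim_{x\to Z}D_x$ gives
\[U_0=\lim_{x\to Z}D^0_x,\qquad U_1=\lim_{x\to Z}D^1_x.\]
By (a), one of the following two cases holds.

\emph{Case 1: $D^0_x$ lies below $x_0$ for $Z$-almost all $x$.} Since $Z_\alpha$ concentrates on the line $x_0=\alpha$, the measure $F_\alpha=\lim_{x\to Z_\alpha}D^0_x$ lies below $\alpha$ for $U_0$-almost all $\alpha$. By \eqref{assoc}, $U_0=\lim_{\alpha\to U_0}F_\alpha$. Thus $U_0\prec U_0$, contrary to Lemma~\ref{descent}.

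\emph{Case 2: $D^1_x$ lies below $x_1$ for $Z$-almost all $x$.} Let $G_x$ be the copy of $D^1_x$ on $\{x_0\}\times\delta$, and put
\[Z''=\lim_{x\to Z}G_x=\lim_{\alpha\to U_0}\ \lim_{x\to Z_\alpha}G_x.\]
The inner limit concentrates on $\{\alpha\}\times\delta$, and the second projection of $Z''$ is $\lim_{x\to Z}D^1_x=U_1$. So $Z''$ is a $0$-sum. By (b), $G_x$ lies below $x$ for $Z$-almost all $x$. Thus $Z''\prec Z$, contrary to the minimality of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
The first assertion is Proposition~\ref{Eorder}. We have seen that (1) implies (2), and that under (1) both orders are the reflexive closure of $\prec$. Since $\E$ extends $\wo$, (2) implies (3).

Assume (3), and let $U_0$ and $U_1$ be measures, without loss of generality on the same ordinal $\delta$. By Lemmas~\ref{descent} and~\ref{coupling}, some minimal coupling is a $0$-sum and some minimal coupling is a $1$-sum. Since $\prec$ is linear on the measures on $\delta\times\delta$, these are the same measure $Z$. Hence there are measures $W_0$ of $M_0$ and $W_1$ of $M_1$ such that $Z$ is $(U_0,W_0)$, and $Z$ with its coordinates exchanged is $(U_1,W_1)$. By \eqref{fubini},
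\[\Ult(M_0,W_0)=M_Z=\Ult(M_1,W_1),\qquad
j^{M_0}_{W_0}\circ j_0=j_Z=j^{M_1}_{W_1}\circ j_1.\]
This is a comparison of $\langle U_0,U_1\rangle$.
\end{proof}

\section{Irreducible Ultrafilters}\label{IrreducibleSection}
We finish the proofs by applying irreflexivity once more.

\begin{defn}
A measure $Z$ \emph{factors as} $(U,W)$ if $Z\RK(U,W)$. It is \emph{irreducible} if it is nonprincipal and, whenever it factors as $(U,W)$, either $U$ is principal or $U\RK Z$.
\end{defn}

Theorem~\ref{factorization} says that $j_Z$ is a finite composition of internal ultrapower embeddings, each by a measure that is irreducible in the model to which it is applied. Principal measures correspond to the empty composition.

The second inequality in the next lemma is a pointwise form of Goldberg's inequality $W<_S j_U(Z)$ from \cite[Section 8]{Seed}, where it is obtained from bounds on canonical comparisons and the rigidity of ultrapowers.

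\begin{lma}[Ultrapower Axiom]\label{split}
Suppose a measure $Z$ on an ordinal $\delta$ is neither principal nor irreducible. Then $Z$ factors as $(U,[\alpha\mapsto Z_\alpha]_U)$, where $U$ and the $Z_\alpha$ are measures on $\delta$, $U\prec Z$, and $Z_\alpha\prec Z$ for $U$-almost all $\alpha$.
\end{lma}
\begin{proof}
By hypothesis, $Z$ is equivalent to a sum of nonprincipal measures over a nonprincipal measure. Choose a large set for the sum on which the equivalence is injective, and shrink it so that each of its nonempty vertical sections is large for the corresponding summand. These sections map to pairwise disjoint subsets of $\delta$, which we index by their least elements. This gives a nonprincipal measure $U$ on $\delta$, a set $I\in U$, and, for $\alpha\in I$, disjoint sets $C_\alpha$ and nonprincipal measures $Z_\alpha$ on $\delta$ such that
\[\min C_\alpha=\alpha,\qquad C_\alpha\in Z_\alpha,\qquad Z=\lim_{\alpha\to U}Z_\alpha.\]
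As the $C_\alpha$ are disjoint, $Z$ factors as $(U,[\alpha\mapsto Z_\alpha]_U)$.

For $y\in C_\alpha$, let $g(y)=\alpha$. Then $g$ pushes $Z$ forward to $U$, and $g(y)<y$ for $Z$-almost all $y$ because the $Z_\alpha$ are nonprincipal. The principal measures at the points $g(y)$ witness $U\prec Z$.

Suppose it is not the case that $Z_\alpha\prec Z$ for almost all $\alpha$. At most one $Z_\alpha$ equals $Z$, and $U$ is nonprincipal, so by linearity $Z\prec Z_\alpha$ for almost all $\alpha$. For these $\alpha$ choose witnesses $\langle D^\alpha_y:y<\delta\rangle$, and set $D_y=D^\alpha_y$ for $y\in C_\alpha$. Then $D_y$ lies below $y$ for $Z$-almost all $y$, and by \eqref{assoc},
\[\lim_{y\to Z}D_y=\lim_{\alpha\to U}\ \lim_{y\to Z_\alpha}D^\alpha_y=\lim_{\alpha\to U}Z=Z.\]
Thus $Z\prec Z$, contrary to Lemma~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factorization}]
We argue by $\prec$-induction on the measures $Z$ on an ordinal $\delta$. If $Z$ is principal or irreducible, there is nothing to prove. Otherwise take $U$ and $\langle Z_\alpha\rangle$ from Lemma~\ref{split}. By induction, $U$ and almost every $Z_\alpha$ are equivalent to finite iterations of irreducible measures. By \L o\'s's theorem, the same holds in $M_U$ of $[\alpha\mapsto Z_\alpha]_U$. By \eqref{fubini}, the iteration for $U$ followed by this one is an iteration for $Z$.
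\end{proof}

\section{Questions}
By \cite{FD}, Lemma~\ref{descent} remains true for the coarser notion of Lipschitz reduction. The proof of Lemma~\ref{coupling}, however, takes projections of the measures $D_x$, and a Lipschitz reduction does not supply such measures. So our argument does not answer the following question from \cite{Seed2}.

\begin{qst}[Goldberg]
Does the Ultrapower Axiom follow from the linearity of the Lipschitz order on countably complete ultrafilters?
\end{qst}

\end{document}
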